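\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bz}{\mathbf z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\sT}{{\mathsf T}}
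\newcommand{\on}{\operatorname}

\begin{document}
\title{Real and symmetric arcs via a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Nadler proved that based rational maps with real poles into a real
reductive group, and into its complex symmetric variety, form stratified
homeomorphic spaces. Their proof degenerates a moduli stack of quasi-maps.
We give a short proof of the full multi-point theorem from one explicit
ordinary differential equation. Its flow is a circle action on rational maps
to the complex group that preserves singular values along the real line.
A half turn is the Hermitian adjoint, and a quarter turn takes real maps to
symmetric maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a real form $G_\bbR$ of a connected complex reductive group $G$, and a
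maximal compact subgroup $K_c\subset G_\bbR$. Write $K\subset G$ for the
complexification of $K_c$, and regard the symmetric variety $X=K\backslash G$
as a subvariety of $G$ by the Cartan embedding. (Our conventions are set out
in Section~\ref{s:data}.)

For $m\geq1$, let $\calG\to\bbR^m$ be the family of groups of algebraic maps
\[
\gamma:\bbP^1\setminus\{z_1,\dots,z_m\}\longrightarrow G,
\qquad \gamma(\infty)=1.
\]
It is divided into spherical strata according to the coincidences among the
$z_j$ and the type of the singularity of $\gamma$ at each of them. Inside
$\calG$ lie the family $\calG_\bbR$ of maps sending real points to $G_\bbR$
and the family $\calX$ of maps with values in $X$. The purpose of this paper
is to give a simple proof of the following theorem of Chen and
Nadler~\cite[Theorem 1.1]{CN1}.

\begin{thm}[See Theorem~\ref{t:main}]\label{t:intro main}
The families $\calG_\bbR$ and $\calX$ are homeomorphic over $\bbR^m$, by a
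$K_c$-equivariant map that takes each spherical stratum of $\calG_\bbR$ onto
the corresponding stratum of $\calX$ by a real analytic isomorphism.
\end{thm}

The fibers of $\calX$ are complex algebraic. So the case $m=1$ shows that, near
the base point, spherical orbit closures in the real affine Grassmannian are
homeomorphic to complex varieties.

We realize $G$ as a group of matrices so that $\calG_\bbR$ and $\calX$ are the
fixed loci of conjugation $\bar\gamma(z)=\overline{\gamma(\bar z)}$ and
transposition $\gamma^\sT(z)=\gamma(z)^\sT$. The composite of these involutions
is the adjoint $\gamma^\dagger(z)=\gamma(\bar z)^*$. The proof has two steps.

(1) In Section~\ref{s:flow}, we integrate the differential equation
\begin{equation}\label{e:ode}
\dot\gamma(z)=\frac1{2\pi i}\int_\bbR
\frac{\gamma(z)\log\big(\gamma(x)^*\gamma(x)\big)
-\log\big(\gamma(x)\gamma(x)^*\big)\gamma(z)}{x-z}\,dx .
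\end{equation}
The numerator vanishes at $z=x$, so the right side is again rational in $z$.
For real $x$, the equation moves $\gamma(x)$ only by unitary matrices on the
left and right. This conservation law keeps each solution in a compact subset
of a single stratum.

\begin{thm}[See Theorem~\ref{t:flow} and Lemma~\ref{l:sym}]
Equation~\eqref{e:ode} defines a continuous $K_c$-equivariant flow $R_t$ on
$\calG$ over $\bbR^m$. It preserves each spherical stratum, is real analytic
there, and satisfies $\overline{R_t\gamma}=R_{-t}\bar\gamma$.
\end{thm}

(2) In Section~\ref{s:factor}, we compute the flow at time one by Schwarz
reflection and Liouville's theorem.

\begin{thm}[See Theorem~\ref{t:half}]
We have $R_1\gamma=\gamma^\dagger$. In particular, $R_t$ is an action of the
circle $\bbR/2\bbZ$.
\end{thm}

The homeomorphism of Theorem~\ref{t:intro main} is the quarter turn $R_{1/2}$.
Indeed, it intertwines conjugation and transposition:
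\begin{equation}\label{e:quarter}
(R_{1/2}\gamma)^\sT=R_1\big(\overline{R_{1/2}\gamma}\big)
=R_1R_{-1/2}\,\bar\gamma=R_{1/2}\,\bar\gamma .
\end{equation}

\subsection{Previous work}
The proof in \cite{CN1} joins the two involutions by a family of involutions.
That family is built from a multi-point Gram--Schmidt factorization, the
uniformization of real bundles, and a nodal degeneration of stacks of
quasi-maps. Its fixed loci are then trivialized by averaging a vector field on
a Whitney stratified space. Quasi-maps also underlie the related homeomorphisms
of~\cite{CN3}. None of these tools is used here. Beyond basic Lie theory,
complex analysis and differential equations, we need only the standard
description~\eqref{e:chart} of the strata. We do not claim that our
homeomorphism equals the one in~\cite{CN1}.

The idea that a rotation should relate the two involutions comes from the work
of Kronheimer~\cite{Kr} and Vergne~\cite{V} on nilpotent orbits, and most
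directly from~\cite{CN2}, which treats classical Lie algebras by
hyper-K\"ahler rotation of quiver varieties.

Equation~\eqref{e:ode} is modeled on the Toda flows that interpolate matrix
refactorization algorithms, and our method of solving it by factorization is
the usual one in that subject. See Symes~\cite{S} and
Deift--Nanda--Tomei~\cite{DNT} for the QR algorithm, Chu~\cite{Ch} and
Deift--Demmel--Li--Tomei~\cite{DDLT} for singular values, and the
survey~\cite{T}. Deift--Li--Tomei~\cite{DLT} used such flows on loop groups to
interpolate the Moser--Veselov refactorization of matrix
polynomials~\cite{MV}. What we add is that, when the singularities lie on the
contour itself, the flow is periodic, is analytic on strata, and proves
Theorem~\ref{t:intro main}.

\section{Group data}\label{s:data}

This section puts the problem in matrix form and records three properties of
the strata.

\subsection{Real forms}
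Let $\eta$ be the conjugation of $G$ that fixes $G_\bbR$. Let $\delta$ be a
commuting compact conjugation, with fixed group $G_c$, such that
$K_c=G_c\cap G_\bbR$. Then $K$ is the fixed group of $\theta=\delta\eta$.
Write $\fg$ and $\fg_c$ for the Lie algebras of $G$ and $G_c$.

Choose a faithful representation $\rho$ of $G$ of determinant one that is
unitary on $G_c$. In the representation
$g\mapsto\rho(g)\oplus\overline{\rho(\eta g)}$, the involution $\eta$ is
induced by the antiunitary involution $(v,v')\mapsto(\bar v',\bar v)$. An
orthonormal basis of fixed vectors therefore gives a closed embedding
$G\subset\SL_n(\bbC)$ with
\[
\eta(g)=\bar g,\qquad \delta(g)=(g^*)^{-1},\qquad \theta(g)=(g^\sT)^{-1}.
\]
The Cartan embedding $Kg\mapsto\theta(g)^{-1}g=g^\sT g$ identifies $X$ with the
connected component of $1$ in the variety of symmetric matrices in
$G$~\cite{R}.

We use the operator norm, so $\|g^{-1}\|\le\|g\|^{n-1}$ for $g\in\SL_n(\bbC)$.
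For $g\in G$, set $\ell(g)=\log(g^*g)$. By the polar decomposition of $G$, this
Hermitian matrix lies in $\fg$. We have
\begin{equation}\label{e:ell}
g\,\ell(g)=\ell(g^*)\,g,\qquad \|\ell(g)\|\le 2n\log\|g\|.
\end{equation}

\subsection{Loop groups}
A point of $\calG$ is a pair $(\bz,\gamma)$ with $\bz=(z_1,\dots,z_m)\in\bbR^m$.
We often omit $\bz$ from the notation. Put $S=\{z_1,\dots,z_m\}$ and
$q(z)=\prod_j(z-z_j)$.

For $N\ge1$, let $\calG_N\subset\calG$ be the locus where $P=q^N\gamma$ is a
polynomial. Then $P$ is monic of degree $d=mN$. The point $\bz$ and the lower
coefficients of $P$ embed $\calG_N$ as a closed real algebraic subset of the
vector space
\[
E_N=\bbR^m\times\Mat_n(\bbC)^d .
\]
As usual, the ind-variety $\calG=\bigcup_N\calG_N$ has the direct limit
topology. We will repeatedly use interpolation: the lower coefficients of $P$
are affine functions of its values at any $d$ distinct points.

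The involutions $\bar\gamma$, $\gamma^\sT$ and $\gamma^\dagger$ commute,
preserve $\calG_N$, and are restrictions of real linear maps of $E_N$. Since
$\bbP^1\setminus S$ is connected and $\gamma(\infty)=1$, a symmetric $\gamma$
takes values in $X$. Thus
\begin{equation}\label{e:fixed}
\calG_\bbR=\{\gamma=\bar\gamma\},\qquad \calX=\{\gamma=\gamma^\sT\}.
\end{equation}

\subsection{Stratification}
Let $\calO=\bbC[[w]]$ and $\calK=\bbC((w))$. The affine Grassmannian
$\Gr=G(\calK)/G(\calO)$ is the disjoint union of the $G(\calO)$-orbits
$\Gr^\lambda$ through $w^\lambda$, for dominant coweights $\lambda$. On each
orbit, $G(\calO)$ acts through a group of finite jets. For $s\in S$, let
$[\gamma]_s\in\Gr$ be the class of $\gamma(s+w)$. We say that $\gamma$ has
\emph{type} $\lambda$ at $s$ if $[\gamma]_s\in\Gr^\lambda$.

For a partition $\fp$ of $\{1,\dots,m\}$, let $\bbR^\fp\subset\bbR^m$ consist of
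the points whose coordinates coincide exactly as prescribed by $\fp$. Over
$\bbR^\fp$, the parts of $\fp$ index $S$. Given a map $\lambda_\fp$ from the
parts to dominant coweights, the \emph{spherical stratum}
$\calG^{\lambda_\fp}$ consists of the points over $\bbR^\fp$ with these types.
Its intersections with $\calG_\bbR$ and $\calX$ are denoted
$\calG_\bbR^{\lambda_\fp}$ and $\calX^{\lambda_\fp}$. The types determine the
orders of the poles, so $\calG_N$ is a union of strata. The three involutions
permute the $G(\calO)$-double cosets, and hence the strata.

We use the following standard fact. A stratum
$\calG^{\lambda_\fp}\subset\calG_N$ is a locally closed real analytic
submanifold of $E_N$, and
\begin{equation}\label{e:chart}
\calG^{\lambda_\fp}\longrightarrow
\bbR^\fp\times\prod_{J\in\fp}\Gr^{\lambda_\fp(J)},\qquad
(\bz,\gamma)\longmapsto\big(\bz,([\gamma]_s)_{s\in S}\big),
\end{equation}
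is a real analytic isomorphism onto an open subset. This expresses that
$\calG$ is the open locus of trivial bundles in the Beilinson--Drinfeld
Grassmannian of $\bbP^1$ over $\bbR^m$, and that this Grassmannian factorizes
over distinct points; see \cite[Sections 2.1, 2.3 and 3.1]{Z}.

Write $\calO_s$ for the ring of holomorphic germs at $s$, and $\calK_s$ for its
fraction field.

\begin{lemma}\label{l:strata}
Let $(\bz,\gamma)$ be a point of a stratum $Y\subset\calG_N$.
\begin{enumerate}
\item Let $I(\gamma)$ be the set of $\gamma'\in\calG$ over $\bz$ such that
$\gamma'(x)\in G_c\gamma(x)G_c$ for all $x\in\bbR\setminus S$. Then $I(\gamma)$
is a compact subset of $Y$.
\item Let $p\mapsto(\bz(p),\gamma_p)$ be a real analytic chart of $Y$ centered
at $(\bz,\gamma)$, and let $s(p)$ be a coordinate of $\bz(p)$. Then
\[
\gamma_p(s(p)+w)=a(p,w)\,\gamma(s(0)+w)\,b(p,w),
\]
where $a,b$ are convergent matrix power series in $(p,w)$ with
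$a(0,w)=b(0,w)=1$.
\item Let $v$ be a rational matrix function, regular off $S$, with
$v(\infty)=0$. Suppose $v\in\fg(\calO_s)\gamma+\gamma\fg(\calO_s)$ for each
$s\in S$. Then $v$ is the velocity at $\gamma$ of a curve in $Y$ over $\bz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho$ be an irreducible representation with lowest weight $\mu$,
unitary on $G_c$. If $\gamma$ has type $\lambda$ at $s$, then
$\|\rho(\gamma(x))\|$ is comparable to $|x-s|^{\langle\mu,\lambda\rangle}$ as
$x\to s$. So these norms determine $\lambda$, and $I(\gamma)\subset Y$. The set
$I(\gamma)$ is closed in $\calG_N$. It is bounded by interpolation at $d$
points of $\bbR\setminus S$.

(2) Consider $\xi\mapsto\exp(\xi)[\gamma]_{s(0)}$ on $\fg$-valued polynomials in
$w$ of degree at most a large fixed bound. At $\xi=0$ this is a submersion to
the orbit. So there is an analytic $\xi(p)$ with $\xi(0)=0$ and
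$\exp(\xi(p))[\gamma]_{s(0)}=[\gamma_p]_{s(p)}$. Put $a=\exp\xi(p)$, and define
$b$ by the asserted equation. Some $w^kb$ is a convergent power series in
$(p,w)$, and $b(p,\cdot)\in G(\calO)$ for every $p$. Hence $b$ is itself a
convergent power series.

(3) At $s\in S$, write $v=\xi_s\gamma+\gamma\xi'_s$. By \eqref{e:chart}, there
is an analytic curve $\gamma_\tau$ in $Y$ over $\bz$, for small $\tau$, with
$[\gamma_\tau]_s=\exp(\tau\xi_s)[\gamma]_s$ for all $s$. Let $v'$ be its
velocity at $\tau=0$. Since $\gamma^{-1}\exp(-\tau\xi_s)\gamma_\tau$ is regular
at $s$, so is its derivative $\gamma^{-1}(v'-\xi_s\gamma)$. Therefore
$\gamma^{-1}(v'-v)$ is regular on all of $\bbP^1$. It vanishes at $\infty$, so
$v'=v$.
\end{proof}

\section{The flow}\label{s:flow}

In this section, we show that \eqref{e:ode} is a continuous vector field on
$\calG_N$, tangent to the strata and analytic along them, and we integrate it.
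The letter $c$ denotes various positive constants, uniform on compact subsets
of $\calG_N$.

\subsection{Definitions}
Let $\bbH$ be the open upper half-plane and $\overline\bbH$ its closure in
$\bbP^1$. For $x\in\bbR\setminus S$, put $u=1/\on{dist}(x,S)$. Since
$\gamma-1=(P-q^N)/q^N$ and $\deg(P-q^N)<d$, we have, with $c\geq 1$,
\[
\|\gamma(x)\|\le1+cu(1+u)^{d-1}\le(1+u)^{c+d-1}.
\]
By \eqref{e:ell}, it follows that
\begin{equation}\label{e:bound}
\|\ell(\gamma(x))\|\le c\sum_{s\in S}\log\Big(1+\frac1{|x-s|}\Big).
\end{equation}
The right side lies in $L^2(\bbR)$, so we may define a holomorphic map
$C_\gamma:\bbH\to\fg$ by
\[
C_\gamma(z)=\frac1{2\pi i}\int_\bbR\frac{\ell(\gamma(x))}{x-z}\,dx .
\]

\begin{lemma}\label{l:cauchy}
The Cauchy integral $C_\gamma$ has the following properties.
\begin{enumerate}
\item $C_\gamma(z)$ is continuous on $\calG_N\times\bbH$, and
$\|C_\gamma(z)\|\le c\,(\on{Im}z)^{-1/2}$.
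\item For $z\in\bbH$, we have
$\|C_\gamma(z)+C_\gamma(z)^*\|\le
c\sum_{s\in S}\big(1+\log|1+i/(z-s)|\big)$.
\item For fixed $\bz$, the function $C_\gamma(z)$ extends to
$z\in\overline\bbH\setminus S$, continuously in $(\gamma,z)$. We have
$C_\gamma(\infty)=0$, and for $x\in\bbR\setminus S$,
\[
C_\gamma(x)=\tfrac12\ell(\gamma(x))+A_\gamma(x)
\quad\text{with}\quad A_\gamma(x)\in\fg_c .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a convergent sequence in $\calG_N$, the functions $\ell\circ\gamma$
converge almost everywhere, and they are bounded in $L^2$ by \eqref{e:bound}.
So they converge weakly. The kernel $(x-z)^{-1}$ depends continuously on $z$ in
$L^2$, and has norm $(\pi/\on{Im}z)^{1/2}$.

(2) Since $\ell$ is Hermitian, $C_\gamma(z)+C_\gamma(z)^*$ is the Poisson
integral of $\ell\circ\gamma$. The function $1+\log|1+i/(z-s)|$ is positive and
harmonic on $\bbH$, so it dominates the Poisson integral of its boundary
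values. These in turn dominate $\log(1+1/|x-s|)$. Now apply \eqref{e:bound}.

(3) Fix $\gamma_0$ and $x_0\in(\bbR\cup\{\infty\})\setminus S$. On a small
closed disk $D$ centered at $x_0$, and for $\gamma$ near $\gamma_0$, the
principal logarithm of $\gamma^\dagger\gamma$ extends $\ell\circ\gamma$
holomorphically. So we may replace the part $D\cap\bbR$ of the contour by the
lower half of $\partial D$. This is also valid for $x_0=\infty$, where the
integrand is $O(x^{-2})$. As in (1), the new integral is continuous in
$(\gamma,z)$ for $z$ in the interior of $D$. If $x_0=\infty$, the new contour
is bounded, so the integral vanishes at $z=\infty$. Finally, the boundary value
of the Poisson integral is $C_\gamma(x)+C_\gamma(x)^*=\ell(\gamma(x))$. Thus
$A_\gamma(x)\in\fg$ is skew-Hermitian.
\end{proof}

\begin{definition}
We set $V(\gamma)=\gamma\,C_\gamma-C_{\gamma^\dagger}\,\gamma$. This is the
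right side of \eqref{e:ode}.
\end{definition}

\begin{lemma}\label{l:poly}
For $\gamma\in\calG_N$, the function $q^NV(\gamma)$ is a polynomial of degree
less than $d$, whose coefficients are continuous on $\calG_N$.
\end{lemma}

\begin{proof}
We have
\[
q(z)^NV(\gamma)(z)=\frac1{2\pi i}\int_\bbR
\frac{P(z)\,\ell(\gamma(x))-\ell(\gamma(x)^*)\,P(z)}{x-z}\,dx .
\]
By \eqref{e:ell}, the numerator vanishes at $z=x$. So the integrand is a
polynomial in $z$ of degree less than $d$. By interpolation at $d$ points of
$\bbH$ and Lemma~\ref{l:cauchy}(1), its coefficients are integrable and their
integrals are continuous on $\calG_N$.
\end{proof}

We may therefore regard $V$ as a continuous vector field $\calG_N\to E_N$,
namely $\dot\bz=0$, $\dot P=q^NV(\gamma)$. On the real line, the Hermitian
parts of the two Cauchy integrals cancel by \eqref{e:ell}, leaving
\begin{equation}\label{e:real}
V(\gamma)(x)=\gamma(x)A_\gamma(x)-A_{\gamma^\dagger}(x)\gamma(x),
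\qquad x\in\bbR\setminus S.
\end{equation}

\subsection{Compatibility with the stratification}

\begin{prop}\label{p:tangent}
The vector field $V$ is tangent to every stratum.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:strata}(3) and~\ref{l:poly}, it suffices to show that
$V(\gamma)$ lies in $\Lambda=\fg(\calO_s)\gamma+\gamma\fg(\calO_s)$ for each
$s\in S$. Suppose it does not. The module $\Lambda$ is finitely generated and
torsion free over the discrete valuation ring $\calO_s$, hence free. So there
is a $\calK_s$-linear functional $\phi$ on $\Mat_n(\calK_s)$ with
$\phi(\Lambda)\subset\calO_s$ such that $\phi(V(\gamma))$ has a pole at $s$.

Expand $C_\gamma=\sum f_je_j$ and $C_{\gamma^\dagger}=\sum f'_je_j$ in a basis
$e_j$ of $\fg$. In $\bbH$ near $s$, we have
\[
\phi(V(\gamma))=\sum_j\big(f_j\,\phi(\gamma e_j)-f'_j\,\phi(e_j\gamma)\big).
\]
At $z=s+iy$, this is $O(y^{-1/2})$ by Lemma~\ref{l:cauchy}(1), which rules out
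a pole.
\end{proof}

For analyticity we need to perturb $\log(g^*g)$ by an amount independent
of $g$.

\begin{lemma}\label{l:log}
Let $g$ be invertible, and put $\kappa=\max(\|g\|,\|g^{-1}\|)^2$. Let
$a,a',b,b'$ be matrices within distance $1/10$ of the identity. Then
$L=b'g^*a'agb$ has no eigenvalue in $(-\infty,0]$, and its principal logarithm
satisfies $\|\log L\|\le4\log(1+\kappa^2)+9$.
\end{lemma}

\begin{proof}
For $r\ge0$, write $r+L=b'Qb$ with $Q=r(bb')^{-1}+g^*a'ag$. Both $(bb')^{-1}$
and $a'a$ are within $1/2$ of the identity, so
$\on{Re}\langle Qv,v\rangle\ge\frac12(r+\kappa^{-1})|v|^2$. Hence $r+L$ is
invertible, with $\|(r+L)^{-1}\|\le3/(r+\kappa^{-1})$. Now use
\[
\log L=\int_0^\infty\Big(\frac1{1+r}-(r+L)^{-1}\Big)dr
=\int_0^\infty\frac{(L-1)(r+L)^{-1}}{1+r}\,dr .
\]
The first form bounds the integrand by $4/(r+\kappa^{-1})$, and the second by
$9\kappa/r^2$. Integrate the first bound over $[0,\kappa]$ and the second over
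$[\kappa,\infty)$.
\end{proof}

\begin{prop}\label{p:analytic}
The vector field $V$ is real analytic on every stratum.
\end{prop}

\begin{proof}
By interpolation, and since $\dagger$ permutes the strata analytically, it
suffices to show that $C_\gamma(z)$ is analytic on each stratum for fixed
$z\in\bbH$. Take a chart $p\mapsto\gamma_p$ and a small $\epsilon>0$. Cut out
of the contour the intervals $|x-s(p)|<\epsilon$ around the marked points.

What remains is a finite union of compact arcs of $\bbR\cup\{\infty\}$, with
endpoints analytic in $p$. Near these arcs, the form
$\ell(\gamma_p(x))\,dx/(x-z)$ is analytic in $(p,x)$. This includes
$x=\infty$, where the zero of $\ell\circ\gamma_p$ cancels the simple pole of
$dx/(x-z)$. So the arcs contribute an analytic function of $p$.

On one of the intervals, put $x=s(p)+w$ and $g(w)=\gamma_0(s(0)+w)$. Take $a,b$
from Lemma~\ref{l:strata}(2), and let $a',b'$ be the power series with the
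adjoint coefficients. For real $p$, the interval contributes
\[
\frac1{2\pi i}\int_{-\epsilon}^{\epsilon}
\frac{\log(b'g^*a'agb)}{s(p)+w-z}\,dw .
\]
Now let $p$ range over a complex polydisk so small that $a,a',b,b'$ stay within
$1/10$ of the identity and the denominator stays away from zero. By
Lemma~\ref{l:log}, the integrand is holomorphic in $p$ for every real $w\ne0$
in the interval. Since $g^{\pm1}$ are meromorphic, it is
$O(1+\big|\log|w|\big|)$ uniformly in $p$. Hence the integral is holomorphic
in $p$.
\end{proof}

\subsection{Integration}

\begin{thm}\label{t:flow}
Through each $\gamma\in\calG_N$ there is a unique integral curve
$t\mapsto R_t\gamma$ of $V$. It is defined for all $t\in\bbR$ and stays in
$I(\gamma)$. The resulting flow $\bbR\times\calG\to\calG$ is continuous,
preserves each stratum, and is real analytic on it.
\end{thm}

\begin{proof}
Let $\gamma_t$ be any integral curve in $\calG_N$ with $\gamma_0=\gamma$. For
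$x\in\bbR\setminus S$, define $k_t,k'_t\in G_c$ by the linear equations
\begin{equation}\label{e:k}
\dot k_t=k_tA_{\gamma_t}(x),\qquad
\dot k'_t=k'_tA_{\gamma_t^\dagger}(x),\qquad k_0=k'_0=1.
\end{equation}
By \eqref{e:real}, the derivative of $k'_t\gamma_t(x)k_t^{-1}$ is zero, so
\begin{equation}\label{e:conserved}
\gamma_t(x)=(k'_t)^{-1}\gamma(x)\,k_t .
\end{equation}
Thus $\gamma_t$ stays in $I(\gamma)$, a compact subset of the stratum of
$\gamma$ by Lemma~\ref{l:strata}(1). On this stratum, $V$ is a real analytic
vector field by Propositions~\ref{p:tangent} and~\ref{p:analytic}. Existence
for all time, uniqueness and analyticity now follow from the theory of ordinary
differential equations on a manifold. The flow does not depend on $N$, since
$V(\gamma)$ does not.

For continuity, let $\gamma^{(j)}\to\gamma$ in $\calG_N$, with the marked points
allowed to vary. Choose $d$ real points that are not marked points of $\gamma$.
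For large $j$, the norms of $P$ at these points are constant along the curve
$R_t\gamma^{(j)}$, by \eqref{e:conserved}. So all these curves lie in one
compact subset of $\calG_N$, on which $V$ is bounded. By the Arzel\`a--Ascoli
theorem, each subsequence of the curves has a further subsequence converging
locally uniformly in $t$. Since $V$ is continuous, the limit is an integral
curve through $\gamma$, so it is $R_t\gamma$. Hence the flow is continuous on
each $\bbR\times\calG_N$, and therefore on $\bbR\times\calG$.
\end{proof}

\subsection{Symmetry}

\begin{lemma}\label{l:sym}
The flow commutes with conjugation by $G_c$ and with $\dagger$, and satisfies
$\overline{R_t\gamma}=R_{-t}\bar\gamma$.
\end{lemma}

\begin{proof}
By uniqueness of integral curves, it suffices to check the corresponding
statements for $V$. The first holds because
$\ell(kgk^{-1})=k\ell(g)k^{-1}$ for $k\in G_c$. The others are identities of
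rational functions, so we may check them on $\bbR\setminus S$. Taking adjoints
in \eqref{e:real} gives $V(\gamma)^\dagger=V(\gamma^\dagger)$. Finally,
$\ell(\bar g)=\ell(g)^\sT$, so $C_{\bar\gamma}=C_\gamma^\sT$ and
$A_{\bar\gamma}(x)=A_\gamma(x)^\sT=-\overline{A_\gamma(x)}$. The same holds for
$\gamma^\dagger$, and \eqref{e:real} gives
$V(\bar\gamma)=-\overline{V(\gamma)}$.
\end{proof}

\section{Factorization}\label{s:factor}

We now solve the flow in terms of a factorization
$(\gamma^*\gamma)^t=b_tb_t^*$ on the real line, with $b_t$ holomorphic in
$\bbH$. At $t=1$ there is an obvious factor, namely $\gamma^\dagger$, and the
point is that the flow finds it.

\begin{thm}\label{t:half}
For all $\gamma\in\calG$, we have $R_1\gamma=\gamma^\dagger$.
\end{thm}

\begin{proof}
Put $\gamma_t=R_t\gamma$ for $0\le t\le1$. For $z\in\overline\bbH\setminus S$,
solve the linear equations
\[
\dot b_t=b_t\,C_{\gamma_t}(z),\qquad
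\dot b'_t=b'_t\,C_{\gamma_t^\dagger}(z),\qquad b_0=b'_0=1 .
\]
By Lemma~\ref{l:cauchy}, the solutions are $G$-valued, continuous on
$\overline\bbH\setminus S$, holomorphic on $\bbH$, and equal to $1$ at
$\infty$. By the definition of $V$, the derivative of $b'_t\gamma_tb_t^{-1}$ is
zero, so
\begin{equation}\label{e:dress}
\gamma_t=(b'_t)^{-1}\gamma\,b_t .
\end{equation}
We claim that $u=(\gamma^\dagger)^{-1}b_1$ is identically $1$.

First, $u$ is unitary on $\bbR\setminus S$. Indeed, \eqref{e:conserved} gives
$\ell(\gamma_t(x))=k_t^{-1}\ell(\gamma(x))k_t$. By \eqref{e:k} and
Lemma~\ref{l:cauchy}(3), the path $\exp\big(\tfrac t2\ell(\gamma(x))\big)k_t$
then solves the equation defining $b_t(x)$. Hence
$b_1(x)b_1(x)^*=\gamma(x)^*\gamma(x)$, that is, $u(x)u(x)^*=1$.

Second, $u$ has moderate growth at each $s\in S$. For a constant vector $v$, we
have
\[
\tfrac{d}{dt}|b_t(z)^*v|^2
=\big\langle(C_{\gamma_t}(z)+C_{\gamma_t}(z)^*)\,b_t(z)^*v,\
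b_t(z)^*v\big\rangle .
\]
Lemma~\ref{l:cauchy}(2) and Gronwall's inequality show that $\|b_1(z)\|$ is
bounded by a power of $|z-s|^{-1}$ near $s$. The same then holds for $u$, and
for $u^{-1}$ since $\det u=1$.

By Schwarz reflection, the formula $u(z)=(u(\bar z)^*)^{-1}$ extends $u$
holomorphically to $\bbP^1\setminus S$. By the growth bound, it has at worst
poles at $S$. It is bounded on $\bbR\setminus S$, so it has no poles
(an observation also used in \cite[Section 3]{CN1}). By Liouville's theorem,
$u=u(\infty)=1$, as claimed.

Thus $b_1=\gamma^\dagger$. By Lemma~\ref{l:sym}, $\gamma_t^\dagger$ is the
integral curve through $\gamma^\dagger$, so the same argument gives
$b'_1=\gamma$. Now \eqref{e:dress} reads
$\gamma_1=\gamma^{-1}\gamma\gamma^\dagger=\gamma^\dagger$.
\end{proof}

\section{Stratified homeomorphisms}

\subsection{Real and symmetric strata}
We can now prove the main theorem.

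\begin{thm}\label{t:main}
The map $R_{1/2}$ restricts to a $K_c$-equivariant homeomorphism
\[
\calG_\bbR\xrightarrow{\ \sim\ }\calX
\]
over $\bbR^m$. For every partition $\fp$ and every $\lambda_\fp$, it restricts
further to a real analytic isomorphism
\[
\calG_\bbR^{\lambda_\fp}\xrightarrow{\ \sim\ }\calX^{\lambda_\fp}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{t:flow} and Lemma~\ref{l:sym}, $R_{1/2}$ is a $G_c$-equivariant
homeomorphism of $\calG$ over $\bbR^m$, with inverse $R_{-1/2}$. It restricts to
a real analytic automorphism of each $\calG^{\lambda_\fp}$.
Lemma~\ref{l:sym} and Theorem~\ref{t:half} give the identity
\eqref{e:quarter}, that is, $(R_{1/2}\gamma)^\sT=R_{1/2}\bar\gamma$. So
$R_{1/2}\gamma$ is symmetric if and only if $\gamma=\bar\gamma$. By
\eqref{e:fixed}, $R_{1/2}$ maps $\calG_\bbR$ onto $\calX$, and
$\calG_\bbR^{\lambda_\fp}$ onto $\calX^{\lambda_\fp}$. When nonempty, these last
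two sets are fixed loci of analytic involutions of $\calG^{\lambda_\fp}$, hence
analytic submanifolds. The restrictions of $R_{\pm1/2}$ to them are therefore
analytic.
\end{proof}

\begin{remark}
The construction gives two further properties. First,
$(R_{1/2}\gamma)(x)\in G_c\gamma(x)G_c$ for every $x\in\bbR\setminus S$.
Second, the marked points do not appear in \eqref{e:ode}, so the homeomorphism
is compatible with permuting them and with adding new ones.
\end{remark}

\subsection{The Kostant--Sekiguchi homeomorphism for general linear groups}
Take $G=\GL_k(\bbC)$, $G_\bbR=\GL_k(\bbR)$ and $G_c=\mathrm U(k)$. The element
$\ell(g)\in\fg$ depends only on the polar decomposition of $g$, so we may
compute \eqref{e:ode} in the standard representation.

As in \cite{CN1}, attach to a matrix $M$ with real eigenvalues the map
$\gamma=1-M/z$. We mark $0$ and the eigenvalues in increasing order; these
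depend continuously on $M$. Any map with the same marked points and types has
at most a simple pole at $0$ and no other pole, so it has the form $1-M'/z$.
The types record the elementary divisors of $z-M$. Hence the fiber of the
stratum over these marked points is the conjugacy class of $M$. Using
\eqref{e:ell}, equation \eqref{e:ode} becomes
\begin{equation}\label{e:matrix}
\dot M=\frac1{2\pi i}\int_\bbR
\Big(\log\big((x-M)^*(x-M)\big)-\log\big((x-M)(x-M)^*\big)\Big)\,dx .
\end{equation}
Theorem~\ref{t:main} thus gives an explicit homeomorphism of the kind
constructed in \cite[Theorem 1.1]{CN2}.

\begin{corollary}
The time $1/2$ map of \eqref{e:matrix} is an $\mathrm O_k(\bbR)$-equivariant
homeomorphism from real matrices with real eigenvalues to complex symmetric
matrices with real eigenvalues. It preserves the Jordan form, and is a real
analytic isomorphism between the loci of any given Jordan form.
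\end{corollary}

\begin{example}
Let $M=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. With
$|x|^{-1}=2\sinh\varphi$, the integrand of \eqref{e:matrix} is
$-4\varphi\tanh\varphi\cdot[M,M^*]$. Since
$\int_0^\infty\varphi\,d\varphi/\sinh\varphi=\pi^2/4$, we get
$\dot M=\frac{\pi i}2[M,M^*]$. By unitary equivariance, this formula holds for
all nilpotent $2\times2$ matrices of norm one. The solution through $M$ is
\[
M_t=\frac12\begin{pmatrix} i\sin\pi t&1+\cos\pi t\\
1-\cos\pi t&-i\sin\pi t\end{pmatrix}.
\]
It is real at $t=0$, symmetric at $t=1/2$, and equal to $M^*$ at $t=1$.
\end{example}

\end{document}
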